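\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\heading}[1]{\bigskip\bigskip\stepcounter{section}%
  \centerline{\bf \S\thesection. #1}\nopagebreak\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\large THE $\alpha$-INVARIANT ON
$\mathbf{CP^2\#2\overline{CP^2}}$ BY ONE CONVEXITY INEQUALITY}

\heading{Introduction}

\noindent
Let $M$ be a Fano manifold of dimension $n$, let $G$ be a compact group of
automorphisms, and let $\omega\in 2\pi c_1(M)$ be a $G$-invariant K\"ahler
form. Put
$$
P_G(M,\omega)=\Big\{\varphi\in C^\infty(M,\mathbb R)\ \Big|\
\varphi \text{ is $G$-invariant},\ \omega+\ddb\varphi>0,\
\sup_M\varphi=0\Big\}.
$$
Tian's invariant $\alpha_G(M)$ is the supremum of the $\alpha>0$ for which
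$\int_Me^{-\alpha\varphi}\omega^n$ is bounded on $P_G(M,\omega)$. It does
not depend on $\omega$, and $\alpha_G(M)>\frac{n}{n+1}$ guarantees a
K\"ahler-Einstein metric \cite{T}. The blow-up of $CP^2$ at two points has
no such metric. Its invariant, for the group $G$ generated by the compact
torus and the exchange of the two points, was computed by Song \cite{S1}
from the Tian-Yau-Zelditch expansion, and also by Zhu \cite{Z}. We give a
short proof of the main theorem of \cite{S1}:

\begin{theorem}
$\alpha_G(CP^2\#2\overline{CP^2})=\frac13$.
\end{theorem}

\noindent
The proof also gives an explicit bound for each $\alpha<\frac13$ and shows
that there is none at $\alpha=\frac13$. The Moser-Trudinger inequality in
\cite{S1} is an independent result and is not discussed here.

\bigskip
\noindent
Theorem 1 is now a case of a formula for all toric Fano manifolds. Song
\cite{S2} proved that formula with Bergman kernels, and Delcroix \cite{De}
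and Jin and Rubinstein \cite{JR} derived it from Demailly's theorem on log
canonical thresholds. Cheltsov \cite{C} computed the non-equivariant
thresholds of smooth del Pezzo surfaces by birational methods.

The closest work to ours is that of Batyrev and Selivanova \cite{BS} and
Donaldson \cite{Do} on symmetric toric manifolds. Both regard an invariant
potential as a convex function and bound it pointwise from below, and we
take this strategy from them. (Explicit lower bounds on other Fano manifolds
appear in \cite{BC}.) The difficulty is to use the condition
$\sup\varphi=0$, since the supremum may be attained only at infinity in
logarithmic coordinates. Batyrev and Selivanova show that the gradient of
the convex function lies in the moment polytope, choose a maximizing
sequence, and extract a limit of supporting planes. Their argument, followed
by the integral estimate in \cite[\S4]{S2}, is the shortest earlier route to
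Theorem 1 that we know. Donaldson instead combines convexity on a ball with
an $L^1$ estimate coming from the Green's function.

Here this step is a single application of convexity, to the points $x$, $-x$
and $2y$ (Lemma 2.1). It needs no polytope, maximizing sequence, compactness
argument or integral estimate. The rest of the proof is a computation in one
affine chart, and uses no toric geometry. The model of the surface and the
test functions for the upper bound are those of \cite{S1}.

\heading{A lower bound from convexity}

\begin{lemma}
Let $u,\varphi:\mathbb R^n\to\mathbb R$. Suppose that $u+\varphi$ is convex,
that $\sup\varphi=0$, and that $u(2y)\le 2u(y)$ for all $y$. Then
$$
\varphi(x)\ge -u(x)-u(-x)\qquad\text{for all }x .
$$
\end{lemma}

\begin{proof}
Put $f=u+\varphi$, so that $f\le u$. Since
$y=\frac14x+\frac14(-x)+\frac12(2y)$,
$$
4f(y)\le f(x)+f(-x)+2f(2y)\le f(x)+u(-x)+4u(y).
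$$
That is, $4\varphi(y)\le\varphi(x)+u(x)+u(-x)$. Take the supremum over $y$.
\end{proof}

\heading{Proof of Theorem 1}

\noindent
We realize $M=CP^2\#2\overline{CP^2}$ as the surface
$$
Z_0X_1=Z_1X_0,\qquad Z_0Y_2=Z_2Y_0
$$
in $CP^2\times CP^1\times CP^1$, where the factors have coordinates
$Z=[Z_0,Z_1,Z_2]$, $X=[X_0,X_1]$ and $Y=[Y_0,Y_2]$. By adjunction
$K_M^{-1}=\mathcal O(1,1,1)|_M$, so the K\"ahler form
$$
\omega=\ddb\log\big(|Z|^2|X|^2|Y|^2\big)\big|_M
$$
lies in $2\pi c_1(M)$. The group $G$ is generated by the torus, which
multiplies $Z_1,X_1$ by $e^{i\theta_1}$ and $Z_2,Y_2$ by $e^{i\theta_2}$, and
by the involution which exchanges $Z_1$ with $Z_2$ and $X$ with $Y$.

The set $\{Z_0\ne0\}\subset M$ is a copy of $\mathbb C^2$ with coordinates
$z_j=Z_j/Z_0$. On it we write
$$
a=|z_1|^2,\quad b=|z_2|^2,\quad A=1+a,\quad B=1+b,\quad S=1+a+b,\quad D=SAB,
$$
so that $\omega=\ddb\log D$. The subset $(\mathbb C^*)^2$ is dense and of
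full measure in $M$. We view a torus-invariant function on it as a function
of $(a,b)$, or of $x=(\log a,\log b)\in\mathbb R^2$. Define $u$ by
$$
e^{u(x)}=\frac{D}{ab}=(1+a+b)\Big(1+\frac1a\Big)\Big(1+\frac1b\Big).
$$
Then $\omega=\ddb u$ on $(\mathbb C^*)^2$, and $da\,db/D=e^{-u}dx$.

\begin{lemma}
For all $x\in\mathbb R^2$,
$$
u(2x)\le2u(x),\qquad u(-x)\le2u(x),\qquad u(x)\ge\max(|x_1|,|x_2|).
$$
\end{lemma}

\begin{proof}
In each of the three factors of $e^u$, the sum of the squares of the terms
is at most the square of their sum. This is the first inequality. For the
second,
$$
e^{u(-x)}=\Big(1+\frac1a+\frac1b\Big)AB
\le\Big(1+\frac1a\Big)\Big(1+\frac1b\Big)S^2\le e^{2u(x)} .
$$
For the third, each of $a$, $b$, $1/a$, $1/b$ is bounded by one factor of
$e^u$, and all the factors exceed $1$.
\end{proof}

\begin{lemma}
For every torus-invariant measurable function $F\ge0$,
$$
8\pi^2\int_0^\infty\!\!\int_0^\infty F\,\frac{da\,db}{D}
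\;\le\;\int_MF\,\omega^2\;\le\;
32\pi^2\int_0^\infty\!\!\int_0^\infty F\,\frac{da\,db}{D}.
$$
\end{lemma}

\begin{proof}
The complex Hessian $g$ of $\log D$ has entries
$$
g_{1\bar1}=\frac{B}{S^2}+\frac1{A^2},\qquad
g_{2\bar2}=\frac{A}{S^2}+\frac1{B^2},\qquad
g_{1\bar2}=-\frac{\bar z_1z_2}{S^2}.
$$
Using $AB-ab=S$ we get
$$
D\det g=\frac{AB}{S^2}+\frac AS+\frac BS+\frac{S}{AB}.
$$
Each term is at most $1$, because $A,B\le S\le AB$. The two middle terms add
up to $1+1/S$. Hence $1\le D\det g\le4$. In polar coordinates
$\omega^2=2\det g\;da\,d\theta_1\,db\,d\theta_2$, and we integrate out the
angles.
\end{proof}

\noindent\textbf{Proof of the theorem.}
Let $\varphi\in P_G(M,\omega)$ and $f=u+\varphi$. On $(\mathbb C^*)^2$,
$$
0<\omega+\ddb\varphi=\sqrt{-1}\sum_{j,k}
\frac{\partial^2f}{\partial x_j\partial x_k}\,
\frac{dz_j}{z_j}\wedge\frac{d\bar z_k}{\bar z_k},
$$
so $f$ is convex on $\mathbb R^2$. Also $\sup_{\mathbb R^2}\varphi=0$, since
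$\varphi$ is continuous on $M$ and $(\mathbb C^*)^2$ is dense. Lemmas 2.1
and 3.1 give
$$
\varphi\ge-3u .
$$
For $0<\alpha<\frac13$, Lemma 3.2 and the last inequality of Lemma 3.1 now
yield
$$
\int_Me^{-\alpha\varphi}\omega^2
\le32\pi^2\int_{\mathbb R^2}e^{-(1-3\alpha)u}\,dx
\le32\pi^2\int_0^\infty e^{-(1-3\alpha)r}\,8r\,dr
=\frac{256\pi^2}{(1-3\alpha)^2},
$$
where $r=\max(|x_1|,|x_2|)$. Thus $\alpha_G(M)\ge\frac13$.

\bigskip
\noindent
For the opposite inequality, let $\varepsilon>0$ and put
$$
\varphi_\varepsilon=\log\frac{\sigma+\varepsilon}{1+\varepsilon},
\qquad
\sigma=\frac{|Z_0X_0Y_0|^2}{|Z|^2|X|^2|Y|^2}.
$$
The function $\sigma$ is smooth and $G$-invariant on $M$, takes values in
$[0,1]$, and equals $1/D$ on $\mathbb C^2$. In particular $\sigma=1$ at the
origin, so $\sup_M\varphi_\varepsilon=0$. The form
$$
\omega+\ddb\varphi_\varepsilon=
\ddb\log\Big(|Z_0X_0Y_0|^2+\varepsilon\sum_{i,j,k}|Z_iX_jY_k|^2\Big)
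$$
is the pull-back of a Fubini-Study form by the Segre embedding, so it is
positive. Hence $\varphi_\varepsilon\in P_G(M,\omega)$.

Let $\alpha\ge\frac13$. As $\varepsilon\to0$, we have
$e^{-\alpha\varphi_\varepsilon}\to D^\alpha$ on $\mathbb C^2$. Since
$1\le D\le S^3$, we also have $D^{\alpha-1}\ge D^{-2/3}\ge S^{-2}$. By Lemma
3.2 and Fatou's lemma,
$$
\liminf_{\varepsilon\to0}\int_Me^{-\alpha\varphi_\varepsilon}\omega^2
\ge8\pi^2\int_0^\infty\!\!\int_0^\infty\frac{da\,db}{(1+a+b)^2}
=8\pi^2\int_0^\infty\frac{db}{1+b}=\infty .
$$
Therefore $\alpha_G(M)=\frac13$. \hfill$\Box$

\end{document}
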